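\documentclass[paper=a4,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem*{ThmA}{Theorem A}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ov}{\overline}

\title{A parity argument for real characters in nilpotent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}\noindent
Sambale counted the real irreducible characters of each height in a nilpotent
$p$-block and showed that they share one Frobenius--Schur indicator when $p$ is
odd. We deduce both statements from the Brou\'e--Puig bijection and Newton's
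identities. One parity argument takes the place of Gow's theorem on real
$2$-blocks and of the Thompson--Willems theorem. Neither $p$-rational characters
nor generalized decomposition numbers are needed.
\end{abstract}

\section{Introduction}

Let $\chi$ be an irreducible character of a finite group $G$. A classical theorem
states that the \emph{Frobenius--Schur indicator}
\[\epsilon(\chi):=\frac{1}{|G|}\sum_{g\in G}\chi(g^2)\]
is $\pm1$ if $\chi$ is real (that is, $\ov\chi=\chi$) and $0$ otherwise. It is
natural to ask how much the local structure of a $p$-block $B$ reveals about
these numbers. Only \emph{real} blocks, those with $\ov B=B$, can contain real
characters. Murray studied the question for cyclic and dihedral defect groups
\cite{MurrayTwo,MurraySubpairs,MurrayOdd}.

If $B$ is nilpotent with defect group $D$, then Brou\'e and Puig~\cite{BP}
parametrize $\Irr(B)$ by $\Irr(D)$. Sambale~\cite[Theorem~A]{Sambale} used their
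parametrization to count the real characters. Let $b_D$ be a Brauer correspondent
of $B$ in $D\C_G(D)$, and write $\N_G(D,b_D)^*$ for the stabilizer of the set
$\{b_D,\ov{b_D}\}$ in $\N_G(D)$.

\begin{ThmA}[Sambale]
Suppose that the $p$-block $B$ is real and nilpotent. Let $tD\C_G(D)$ be a
generator of $\N_G(D,b_D)^*/D\C_G(D)$.
\begin{enumerate}[(i)]
\item For every $h\ge0$,
\[\bigl|\{\chi\in\Irr(B):\chi\text{ is real of height }h\}\bigr|
=\bigl|\{\lambda\in\Irr(D):\lambda(1)=p^h,\ \lambda^t=\ov\lambda\}\bigr|.\]
\item If $p$ is odd, then $\epsilon$ is constant on the real characters in
$\Irr(B)$.
\end{enumerate}
\end{ThmA}

The proof in \cite{Sambale}, which is the only one we know of, combines the
Brou\'e--Puig bijection with three further results:
\begin{itemize}
\item Gow's theorem that every real $2$-block has a real $2$-rational character
of height $0$ \cite[Theorem~5.1]{Gow};
\item the existence and uniqueness of a $p$-rational character of height $0$ in a
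nilpotent block when $p$ is odd \cite{BP};
\item the Thompson--Willems theorem, which compares indicators with invariant
forms on simple modules in odd characteristic (see \cite{Thompson} and
\cite[Theorem~2.8]{Willems}).
\end{itemize}
It also works with the Brauer characters and generalized decomposition numbers of
all subsections of $B$.

We keep the bijection, as well as Sambale's idea of basing it at a real character
of height $0$, and dispense with the rest. Instead we take any
$\theta\in\Irr(B)$ of height $0$ and consider the class function
$\Theta(g):=\theta(g_{p'})$. It is a real generalized character and satisfies
\[\sum_{\chi\in\Irr(B)}[\Theta,\chi]\,\frac{\chi(1)}{\theta(1)}=1.\]
Hence some real character $\psi$ contributes an odd term. For $p=2$ this $\psi$
has height $0$. For odd $p$ every real character in $\Irr(B)$ has the same
indicator as $\psi$.

The tools are classical. The function $\Theta$ is a Brauer lift
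\cite[Section~18.4]{Serre}, and we obtain it from an Adams operation
\cite[Exercise~9.3]{Serre}. The effect of Adams operations on orthogonal and
symplectic modules (Lemma~\ref{adams}) is well known in $K$-theory (see
\cite{FH}, for example), and Quillen~\cite[Appendix]{Quillen} studied the
compatibility of Brauer lifts with invariant forms. Finding a real character by
pairing off complex conjugates is also a standard device (see the proof of
\cite[Lemma~3]{MurrayOdd}). Our contribution is the observation that the identity
above serves both parts of Theorem~A.

\section{The Brou\'e--Puig bijection}

We use the notation of \cite{Navarro}. In particular, $G^0$ is the set of
$p$-regular elements of $G$ and $[\cdot,\cdot]$ is the inner product of class
functions. Characters are extended linearly to the complex group algebra, and
$e_b$ denotes the idempotent of a block $b$ in that algebra. For a class function
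$\lambda$ on $D$ and $t\in\N_G(D)$, we define $\lambda^t$ by
$\lambda^t(u^t)=\lambda(u)$.

A $B$-\emph{subsection} $(u,b)$ consists of a $p$-element $u\in G$ and a block
$b$ of $\C_G(u)$ with $b^G=B$. We abbreviate the inclusion of subpairs
$(\langle u\rangle,b)\le(D,b_D)$ to $(u,b)\le(D,b_D)$. By the Sylow theorems for
subpairs \cite{AB}, the maximal $B$-subpairs are the conjugates of $(D,b_D)$, and
every $B$-subsection lies in one of them.

From now on $B$ is nilpotent. This means that every conjugation map between
subpairs of $(D,b_D)$ is induced by an element of $D$. In particular,
$\N_G(D,b_D)=D\C_G(D)$. Moreover, a class function $\lambda$ on $D$ has a
well-defined value on each $B$-subsection, namely
\[\lambda(u,b):=\lambda(u^g)\qquad\text{where $g\in G$ and }(u,b)^g\le(D,b_D).\]
For $\chi\in\Irr(B)$, the class function $\lambda*\chi$ on $G$ is given by
\begin{equation}\label{star}
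(\lambda*\chi)(us):=\sum_b\lambda(u,b)\,\chi(use_b).
\end{equation}
Here $u$ is a $p$-element, $s\in\C_G(u)^0$, and $b$ runs through the blocks of
$\C_G(u)$ with $b^G=B$. The case $u=1$ reads
\begin{equation}\label{regular}
(\lambda*\chi)(s)=\lambda(1)\chi(s)\qquad(s\in G^0).
\end{equation}
The following is the only theorem on nilpotent blocks that we quote.

\begin{Thm}[Brou\'e--Puig {\cite[Theorem~1.2]{BP}}]\label{BP}
For every $\theta\in\Irr(B)$ of height $0$, the map $\lambda\mapsto\lambda*\theta$
is a bijection $\Irr(D)\to\Irr(B)$.
\end{Thm}

By \eqref{regular}, the character $\lambda*\theta$ has height $h$ exactly when
$\lambda(1)=p^h$.

The next formula appears in \cite{Sambale} for a real $p$-rational character
$\chi$ of height $0$. Working directly with \eqref{star} makes these assumptions
unnecessary.

\begin{Lem}\label{conj}
Let $B$ and $t$ be as in Theorem~A. Then
$\ov{\lambda*\chi}=\ov\lambda^{\,t}*\ov\chi$ for all $\lambda\in\Irr(D)$ and
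$\chi\in\Irr(B)$.
\end{Lem}
\begin{proof}
The idempotent $e_{\ov b}=\ov{e_b}$ is the image of $e_b$ under the linear
anti-automorphism induced by $g\mapsto g^{-1}$. This map commutes with the action
of $G$ and with Brauer homomorphisms, so $b\mapsto\ov b$ preserves inclusion of
subpairs. Since $B$ is real, $(D,\ov{b_D})$ is a maximal $B$-subpair and hence
conjugate to $(D,b_D)$. Thus $\N_G(D,b_D)^*$ is transitive on
$\{b_D,\ov{b_D}\}$ with stabilizer $D\C_G(D)$, and $\ov{b_D}^{\,t}=b_D$.

Now $(u,b)^g\le(D,b_D)$ implies $(u,\ov b)^{gt}\le(D,b_D)$, and so
\[\ov\lambda^{\,t}(u,\ov b)=\ov\lambda^{\,t}(u^{gt})=\ov{\lambda(u,b)}.\]
Since $\ov\chi(use_{\ov b})=\ov{\chi(use_b)}$, the claim follows by taking complex
conjugates in \eqref{star}.
\end{proof}

\section{Theorem A and a consequence}

For a character $\chi$ of $G$ and an integer $m\ge1$, put
$\chi^{(m)}(g):=\chi(g^m)$. By a \emph{form of sign} $\delta=\pm1$ on a
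$\CC G$-module we mean a non-degenerate $G$-invariant bilinear form $\beta$ with
$\beta(w,v)=\delta\beta(v,w)$ for all $v,w$. According to Frobenius and Schur, a
module affording a real $\chi\in\Irr(G)$ has a form of sign $\epsilon(\chi)$
(see \cite[Section~13.2]{Serre}).

\begin{Lem}\label{adams}
Let $\chi,\psi\in\Irr(G)$ and $m\ge1$. Then $[\chi^{(m)},\psi]$ is an integer. It
is even if $\epsilon(\chi)^m\epsilon(\psi)=-1$.
\end{Lem}
\begin{proof}
Let $V$ and $W$ afford $\chi$ and $\ov\psi$. The eigenvalues of $g\in G$ on $V$
have $m$-th power sum $\chi(g^m)$, and their $i$-th elementary symmetric function
is the trace of $g$ on $\Lambda^iV$. By Newton's identities, $[\chi^{(m)},\psi]$
is therefore an integral linear combination of the dimensions of the fixed spaces
$U^G$, where
\[U=\Lambda^{i_1}V\otimes\dots\otimes\Lambda^{i_r}V\otimes W,
\qquad i_1+\dots+i_r=m.\]
Suppose that $\epsilon(\chi)^m\epsilon(\psi)=-1$, so that $\chi$ and $\psi$ are
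real. A form $\beta$ of sign $\epsilon(\chi)$ on $V$ induces the form
$(v_1\wedge\dots\wedge v_i,\,w_1\wedge\dots\wedge w_i)\mapsto\det(\beta(v_j,w_k))$
of sign $\epsilon(\chi)^i$ on $\Lambda^iV$. Signs multiply in tensor products, so
$U$ has a form of sign $-1$. This form stays non-degenerate on $U^G$, because the
projection $\frac{1}{|G|}\sum_{g\in G}g$ is self-adjoint. Hence $\dim U^G$ is
even.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Fix any $\theta\in\Irr(B)$ of height $0$. For $\chi=\lambda*\theta\in\Irr(B)$ let
$d_\chi:=\chi(1)/\theta(1)=\lambda(1)$, a power of $p$. If $\rho$ is the regular
character of $D$, then
\[\Phi:=\sum_{\chi\in\Irr(B)}d_\chi\chi=\rho*\theta\]
vanishes outside $G^0$ by \eqref{star}.

Choose a power $m>1$ of $p$ with $m\equiv0\pmod{|G|_p}$ and
$m\equiv1\pmod{|G|_{p'}}$. Then $g^m$ is the $p'$-part of $g$ for every $g\in G$.
Thus $\Theta:=\theta^{(m)}$ agrees with $\theta$ on $G^0$, and \eqref{regular}
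gives
\begin{equation}\label{power}
\chi^{(m)}=d_\chi\Theta\qquad(\chi\in\Irr(B)).
\end{equation}
The case $\chi=\ov\theta$ shows that $\Theta$ is real. Furthermore,
\begin{equation}\label{key}
\sum_{\chi\in\Irr(B)}d_\chi[\Theta,\chi]=[\Theta,\Phi]=[\theta,\Phi]=1.
\end{equation}
Each $[\Theta,\chi]$ is an integer by Lemma~\ref{adams}, and the terms for $\chi$
and $\ov\chi$ are equal. Consequently, there is a real $\psi\in\Irr(B)$ such that
$d_\psi$ and $[\Theta,\psi]$ are both odd.

(i) There is a real $\chi_0\in\Irr(B)$ of height $0$. Indeed, if $p=2$, then
$d_\psi=1$ and we take $\chi_0=\psi$. If $p$ is odd, then so is the number
$|D:D'|$ of characters of height $0$, and complex conjugation fixes one of them.
Lemma~\ref{conj} yields $\ov{\lambda*\chi_0}=\ov\lambda^{\,t}*\chi_0$ for
$\lambda\in\Irr(D)$. By Theorem~\ref{BP} applied to $\chi_0$, the real characters
of height $h$ in $\Irr(B)$ correspond bijectively to the $\lambda\in\Irr(D)$ with
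$\lambda(1)=p^h$ and $\lambda^t=\ov\lambda$.

(ii) Let $p$ be odd and let $\chi\in\Irr(B)$ be real. By \eqref{power}, the
integer $[\chi^{(m)},\psi]=d_\chi[\Theta,\psi]$ is odd. As $m$ is odd,
Lemma~\ref{adams} forces $\epsilon(\chi)=\epsilon(\psi)$.
\end{proof}

For $p=2$ the same argument determines the indicator of $\psi$. This gives the
following special case of \cite[Theorem~5.1]{Gow}.

\begin{Cor}[Gow]
Every real nilpotent $2$-block has an irreducible character of height $0$ with
indicator $1$.
\end{Cor}
\begin{proof}
In the proof above, $m$ is even and $[\psi^{(m)},\psi]=[\Theta,\psi]$ is odd.
Hence $\epsilon(\psi)=\epsilon(\psi)^{m+1}=1$ by Lemma~\ref{adams}.
\end{proof}

We close by pointing out what \eqref{key} adds to the count in (i). Theorem~\ref{BP}
and Lemma~\ref{conj} show that complex conjugation acts on the labels
$\lambda\in\Irr(D)$ as $\lambda\mapsto\mu\ov\lambda^{\,t}$, where $\mu$ is the
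linear character with $\ov\theta=\mu*\theta$. For $p=2$ a map of this shape need
not have any fixed point, as one sees from $D\cong C_2$ and $\mu\ne1_D$.
Equation~\eqref{key} guarantees that in a real nilpotent $2$-block it fixes a
linear character.

\end{document}
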